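\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\step}[2]{\medskip\noindent\textit{\underline{Step #1:} #2.}}

\title{On the absence of conventional scaling in the random Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ground state of the spin-$1/2$ antiferromagnetic Heisenberg chain can be described by a random collection of non-crossing loops in space-time. For constant couplings, these loops occur at all scales and their duration is comparable to their width. Renormalization group arguments predict that any amount of randomness in the couplings destroys every scaling relation of this kind.

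We prove this for i.i.d.\ couplings with an arbitrary non-constant law. The loops have no finite dynamical exponent, and no rescaling of time makes them tight. In this sense the chain has no critical disorder strength and no finite-disorder fixed point. The main tool is a new inequality, valid for all couplings, which relates the end-spin autocorrelation of a chain to that of the same chain with its first spin removed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The random Heisenberg chain}

Let $J=(J_i)_{i\in\ZZ}$ be i.i.d.\ random variables with values in $(0,\infty)$. The \textbf{random Heisenberg chain} is the spin-$1/2$ system with Hamiltonian
\begin{equation}\label{eq-H}
H=\sum_i J_i\left(2\,\mathbf S_i\cdot\mathbf S_{i+1}-\tfrac12\right).
\end{equation}

We study it through the loop representation of Aizenman and Nachtergaele~\cite{AN}. Draw bond $i$ as the line $\ell_i=\{i\}\times\RR$ and spin $x$ as the line $\{x-1/2\}\times\RR$. The vertical coordinate is imaginary time. A locally finite set of \textbf{marks} on the lines $\ell_i$ determines a collection of non-crossing \textbf{loops}. A loop follows a spin line until it reaches the height of a mark on an adjacent bond. It then crosses that bond and follows the next spin line in the opposite direction.

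For a finite interval of bonds, with time taken modulo $\beta$, the \textbf{loop measure} is the law of independent Poisson processes of marks with rates $J_i$, reweighted by $2^{\#\text{loops}}$. The probability that spin $x$ at time $s$ and spin $y$ at time $t$ lie on the same loop is $4|\langle S^3_x(s)S^3_y(t)\rangle_\beta|$. Send $\beta\to\infty$, and then send the first and last bonds to $\mp\infty$ along odd integers. This gives a measure $\phi^J$ which describes the ground state. We write $\PP$ for the joint law of $J$ and a sample from $\phi^J$.

A loop \textbf{surrounds} a set if the set lies in the bounded component of its complement. At a conventional critical point there are loops at all scales, and a loop of width $L$ lasts for a time of order $L^z$. The following definition asks for this only up to errors in the exponents.

\begin{defn}\label{def-z}
The chain has \textbf{dynamical exponent} $z\in(0,\infty)$ if, for each $\ep>0$, the following event has $\PP$-probability tending to $1$ as $L\to\infty$. Some loop surrounds $[-L,L]\times[-L^z,L^z]$ and is contained in $[-L^{1+\ep},L^{1+\ep}]\times[-L^{z+\ep},L^{z+\ep}]$.
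\end{defn}

\subsection{Predictions and earlier work}

For constant couplings the chain has dynamical exponent $1$. This follows from the crossing estimates of Duminil-Copin, Li and Manolescu~\cite{DLM}. For the discrete-time version of the loops, critical exponents and convergence to CLE$_4$ have recently been established~\cite{CDH,ADHLM}.

The expected behavior for random couplings is very different. Fisher~\cite{Fisher}, building on~\cite{MDH}, predicted that strong disorder leads to an \emph{infinite-randomness} fixed point, where the time scale at length $L$ is $\exp(L^{1/2+o(1)})$. Doty and Fisher~\cite{DF} argued that weak disorder grows under renormalization. These two analyses led to the conjecture that every non-constant law destroys conventional scaling. For the family of XXZ chains, this picture was disputed on numerical grounds in~\cite{HSW}, and the discrepancy was attributed to a slow crossover in~\cite{LRSH}.

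The difficulty lies between the two regimes. Criteria of Harris type~\cite{CCFS} indicate that the clean fixed point is unstable. They leave open the possibility that the chain flows to another fixed point, with finite disorder and a finite dynamical exponent. For the XX chain, which reduces to free fermions, the question can be answered with transfer matrices; see, e.g.,~\cite{KV}. To our knowledge it has remained open for~\eqref{eq-H} with a general law of the couplings.

\subsection{Absence of conventional scaling}

We exclude this possibility, with no assumption on the strength, the moments or the regularity of the disorder.

\begin{thm}\label{thm-z}
If $J_0$ is not a.s.\ constant, then there is no $z\in(0,\infty)$ such that the chain has dynamical exponent $z$.
\end{thm}

It does not help to replace $L^z$ by another function. Given $T:[1,\infty)\to(0,\infty)$, let $B_L=[-L,L]\times[-T(L),T(L)]$. Let $K_L\in[1,\infty]$ be the infimum of the numbers $K$ such that some loop contained in $KB_L$ surrounds $B_L$.

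\begin{thm}\label{thm-tight}
There exists a function $T$ such that
\begin{equation}\label{eq-tight}
\lim_{K\to\infty}\limsup_{L\to\infty}\PP[K_L>K]=0
\end{equation}
if and only if $J_0$ is a.s.\ constant.
\end{thm}

Thus, in the presence of disorder, the loops cannot converge under any rescaling of time to an ensemble in which every bounded set is surrounded by a loop. This applies whether or not the limit is conformally invariant, and whether or not it retains a dependence on the couplings.

\begin{remark}
The theorems settle the qualitative part of the prediction, in the formulation given above. They show that scaling fails with non-vanishing probability along a sequence of lengths. We do not prove Fisher's law $\exp(L^{1/2+o(1)})$, and we do not obtain asymptotics for the spectral gap.
\end{remark}

\subsection{An inequality for end spins}

The main input is the following deterministic estimate. Consider~\eqref{eq-H} on the bonds $1,\dots,n$ and let $G(t)=4\langle S^3_1(0)S^3_1(t)\rangle_\beta$. Let $G'(t)=4\langle S^3_2(0)S^3_2(t)\rangle'_\beta$ be the analogous function for the chain on the bonds $2,\dots,n$.

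\begin{thm}\label{thm-end}
For all $n\ge2$, all $J_1,\dots,J_n>0$, all $\beta>0$ and all $t\in(0,\beta/2]$,
\[
J_1^2\,t^2\,G(t)\,G'(t)\le 32 .
\]
\end{thm}

To prove it we superimpose the two chains. Their disagreements form non-crossing arcs, and a parity count shows that the orientations of these arcs form a ferromagnetic Ising model. This is a form of cluster swapping in the sense of Sheffield~\cite{Sheffield}. See~\cite{Lis} for other relations between boundary correlations which come from switching and planarity.

Here is how the inequality is used. Shifting the chain by one site changes the parity of every bond but preserves the law of $J$. Odd shifts have been played against parity to force the existence of large loops, for translation invariant chains in~\cite{AN} and for meandric systems in~\cite[Section 3]{BGP}. In our setting the shift shows that $G(t)$ and $G'(t)$ have the same law in a half-infinite chain. So $G(t)=O(1/t)$ with probability bounded below. The decay $1/t$ is exactly the threshold at which, according to Kane and Fisher~\cite{KF}, a weak link between two chains stays weak at large scales.

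A random chain contains such weak links, namely rare stretches in which large and small couplings alternate. (Rare weak links also drive the physical theory of disordered bosons in~\cite{AKPR}.) Assuming conventional scaling, we show that with probability bounded below one of these stretches still blocks loops on a scale much larger than the distance needed to find it. This is a contradiction.

Section~\ref{sec-rc} collects the percolation tools. Section~\ref{sec-replica} proves a version of Theorem~\ref{thm-end} for time-dependent couplings. Section~\ref{sec-arm} turns it into a bound for half-plane arm events, and Section~\ref{sec-proof} carries out the weak link argument.

\section{Random-cluster interpretation}\label{sec-rc}

\subsection{Primal and dual paths}

We think of a mark at $(i,t)$ as cutting $\ell_i$ and placing a horizontal bridge from $(i-1,t)$ to $(i+1,t)$. A \textbf{primal path} travels along odd lines, avoiding their cuts, and along the bridges between them. A \textbf{dual path} does the same with even lines. Primal and dual paths are disjoint, and the loops are the interfaces between primal and dual clusters. We write $\lra$ for primal connection.

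By Euler's formula, the primal configuration is the continuum random-cluster model with cluster weight $4$, cut rates $J_i/2$ for odd $i$ and bridge rates $2J_i$ for even $i$; see~\cite[Section 3]{AN} and~\cite{ADW}. A configuration increases when we add even marks or delete odd marks. Likewise, we say that $J$ increases when even couplings increase or odd couplings decrease.

For a bounded region $D$, let $\phi^0_D$ and $\phi^1_D$ be the free and wired measures. In the latter, the entire boundary is wired together. Horizontal coordinates of boxes and translation vectors are rounded to even integers. We use the following standard facts~\cite{AN,Grimmett}, which also hold for time-dependent couplings.
\begin{itemize}
\item The measures satisfy the FKG inequality and are stochastically increasing in $J$ and in the boundary condition.
\item Given the configuration outside $D$, the law inside is a random-cluster measure lying between $\phi^0_D$ and $\phi^1_D$. This remains true for regions found by exploring a cluster or an extremal crossing. Dual paths induce free boundary conditions and primal paths induce wired ones.
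\item Given everything else, the marks on a segment of $\ell_i$ are dominated by a Poisson process of rate $2J_i$.
\item Translation by one unit to the left exchanges primal and dual paths, and replaces $J$ by $J^*:=(J_{i+1})_{i\in\ZZ}$.
\end{itemize}
The only deep result which we need concerns non-random couplings.

\begin{thm}[{\cite[Theorem 1.5 and Section 5]{DLM}}]\label{thm-dlm}
Let $J_i=J^+$ for odd $i$ and $J_i=J^-$ for even $i$.
\begin{enumerate}[(a)]
\item If $J^-=J^+$, there is $c>0$ such that for all large $n$ and all boundary conditions, the annulus $[-3n,3n]^2\setminus[-2n,2n]^2$ contains a primal circuit around the origin with probability at least $c$. The same holds for dual circuits.
\item If $J^-<J^+$, then $\phi^J[x\lra y]$ decays exponentially in $|x-y|$.
\end{enumerate}
\end{thm}

\subsection{The scaling hypothesis}

We treat Theorems~\ref{thm-z} and~\ref{thm-tight} together. Given a function $T$ and a large parameter $N$, set $\tau_0=1$ and
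\[
\tau_u=T(N^u),\qquad \Lambda_u=[-N^u,N^u]\times[-\tau_u,\tau_u],\qquad u>0 .
\]

\begin{defn}\label{def-scale}
We call $T$ a \textbf{time scale} if the following hold.
\begin{enumerate}[(S1)]
\item There are $0<a<b$ such that for all $0\le u<v$ and all large $N$, we have $N^{a(v-u)}\le\tau_v/\tau_u\le N^{b(v-u)}$.
\item For all $0<u<v$, with $\PP$-probability tending to $1$ as $N\to\infty$, some loop in $\Lambda_v$ surrounds $\Lambda_u$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop-main}
If $J_0$ is not a.s.\ constant, then there is no time scale.
\end{prop}

For the rest of this section assume that $T$ is a time scale. Exponents such as $u$ and $v$ are always fixed before $N$ is taken large, and $c>0$ denotes a constant independent of $N$.

Let $\mathcal A(u,v)$ be the closure of $\Lambda_v\setminus\Lambda_u$. A circuit in an annulus always means one which goes around the hole. We call a translate $\mathcal A$ of $\mathcal A(u,v)$ \textbf{primal-good} if $\phi^0_{\mathcal A}[\text{primal circuit}]\ge1/2$, and \textbf{dual-good} if $\phi^1_{\mathcal A}[\text{dual circuit}]\ge1/2$. These are properties of $J$, and they are unaffected by vertical translations of $\mathcal A$.

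\begin{lem}\label{lem-good}
For $0<u<v$, any deterministic translate of $\mathcal A(u,v)$ is primal-good and dual-good with probability tending to $1$.
\end{lem}

\begin{proof}
By translation invariance it is enough to consider $\mathcal A=\mathcal A(u,v)$. Take three well-separated concentric sub-annuli of the same form. By (S2), with probability tending to $1$ each contains a loop around the origin. Such a loop has a primal circuit on one side and a dual circuit on the other.

Condition on the innermost dual circuit in the first sub-annulus and the outermost dual circuit in the third. The law between them is free, hence dominated by $\phi^0_{\mathcal A}$. Therefore $\EE\,\phi^0_{\mathcal A}[\text{primal circuit}]\to1$. Conditioning on primal circuits instead gives the same conclusion for a dual circuit, under the measure in which the two boundary components are wired separately. The density of $\phi^1_{\mathcal A}$ with respect to that measure is at most $4$. Now apply Markov's inequality to the complementary events.
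\end{proof}

\begin{lem}\label{lem-vertical}
Let $u,\delta>0$ and suppose $\mathcal A(u,u+\delta)$ is dual-good. Under $\phi^1_{\Lambda_{u+3\delta}}$, the probability that $[-N^u,N^u]\times[-\tau_{u+2\delta},\tau_{u+2\delta}]$ contains a primal path of vertical extent at least $\tau_{u+2\delta}/2$ is at most $e^{-N^c}$.
\end{lem}

\begin{proof}
Such a path traverses one of eight fixed time intervals of length $\tau_{u+2\delta}/4$. By (S1), each interval accommodates $N^{a\delta/2}$ disjoint vertical translates of $\mathcal A(u,u+\delta)$. The path visits the hole of each one, so none contains a dual circuit. This has probability at most $8\cdot2^{-\lfloor N^{a\delta/2}\rfloor}$.
\end{proof}

\section{Bounding boundary connections via two replicas}\label{sec-replica}

In this section the couplings are deterministic. They are piecewise constant functions $J_1,\dots,J_n$ from the circle $\RR/\beta\ZZ$ to $[0,\infty)$. Let $\mu$ be the loop measure on the bonds $1,\dots,n$ and let $\mu'$ be the loop measure on the bonds $2,\dots,n$. Define
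\[
G(s,t)=\mu[(1,s)\lra(1,t)],\qquad G'(s,t)=\mu'[\text{a dual path joins $(2,s)$ and $(2,t)$}].
\]
Each is the probability that the first spin of the chain lies on the same loop at times $s$ and $t$. Indeed, the line to the left of that spin carries no marks, and two adjacent clusters are separated by exactly one loop.

\begin{prop}\label{prop-replica}
Let $S$ and $S'$ be measurable subsets of two disjoint intervals of the circle. Then
\[
|S|\,|S'|\inf_{s\in S,\,t\in S'}J_1(s)J_1(t)\,G(s,t)\,G'(s,t)\le8 .
\]
\end{prop}

We will identify $\frac14J_1(s)J_1(t)G(s,t)G'(s,t)$ as the intensity of a weighted process of non-crossing arcs. Two arcs from $S$ to $S'$ are negatively correlated when they are nested, and they cannot occur together otherwise. If the intensity were large, the number of arcs would have negative variance.

For $s,s'\in S$ and $t,t'\in S'$, we say that $(s,t)$ and $(s',t')$ are \textbf{nested} if $\{s,t\}$ does not separate $s'$ from $t'$ on the circle. Exchanging $t$ and $t'$ shows that the nested quadruples make up exactly half of the measure of $(S\times S')^2$.

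\subsection{Particle histories}

A \textbf{history} for $\mu$ is a piecewise constant function $\eta$ from the circle to $\{0,1\}^{\{1,\dots,n+1\}}$, each of whose discontinuities is a jump of one particle across one bond. We give it the weight
\begin{equation}\label{eq-weight}
\prod_{\text{jumps }(i,t)}J_i(t)\,dt\;\times\;\exp\Big(\sum_i\int J_i(t)\,\mathbf 1\{\eta_i(t)\ne\eta_{i+1}(t)\}\,dt\Big).
\end{equation}
Let $Z$ be the total weight. Let $Z(s;t)$ be the total weight when, in addition, a particle is removed from site $1$ at time $s$ and a particle is added to site $1$ at time $t$. Define $Z(s,s';t,t')$ similarly, with two removals and two additions. For $\mu'$ we use histories $\eta'$ on the sites $2,\dots,n+1$. We define $Z'$, $Z'(s;t)$ and $Z'(s,s';t,t')$ with additions to site $2$ at the times $s,s'$ and removals from it at the times $t,t'$.

\begin{lem}\label{lem-sources}
We have $Z(s;t)=\frac12G(s,t)Z$. If $(s,t)$ and $(s',t')$ are nested, then
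\[
Z(s,s';t,t')\le\tfrac14G(s,t)G(s',t')Z .
\]
The same statements hold for $Z'$ and $G'$.
\end{lem}

\begin{proof}
Call a history compatible with a set of marks if every jump occurs at a mark and $\eta_i\neq\eta_{i+1}$ at every mark on $\ell_i$. Integrating over the Poisson marks which are not jumps gives~\eqref{eq-weight}, up to a constant factor.

Give spin $x$ the color $\eta_x$ if $x$ is odd and $1-\eta_x$ if $x$ is even. Compatibility says that the color is constant along each loop, except at additions and removals. Without these there are $2^{\#\text{loops}}$ compatible histories. A loop passes along site $1$ always in the same direction. So additions and removals must alternate along each loop, and they determine the colors of any loop which carries them. This proves the first identity.

By planarity, a loop visits site $1$ in the cyclic order of time, and the visits of different loops do not interlace. The two removals are adjacent in this cyclic order, so the four points cannot lie on one loop. It follows that $Z(s,s';t,t')/Z$ is $1/4$ times the probability that $(1,s)\lra(1,t)$ and $(1,s')\lra(1,t')$ in two different clusters. Given the first cluster, the rest of the configuration has free boundary conditions along it and is dominated by $\mu$. This gives the inequality. For $\mu'$, exchange particles with holes and primal with dual.
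\end{proof}

\subsection{Parity labels}

We now consider pairs $(\eta,\eta')$ in which site $1$ of $\eta$ may exchange a particle with site $2$ of \emph{either} history. An exchange with $\eta'$ is called \textbf{foreign}. The weight of a pair is the product of the two weights~\eqref{eq-weight}, with a factor $J_1(t)\,dt$ for each foreign exchange.

The \textbf{shadow} of a pair is the function $m$ given by $m_1=\eta_1$ and $m_x=\eta_x+\eta'_x$ for $x\ge2$. For $x\ge2$, draw a vertical \textbf{segment} on the line of spin $x$ for each maximal time interval on which $m_x=1$. A jump across a bond $x\ge2$ changes the parity of both $m_x$ and $m_{x+1}$. So exactly one segment ends there on each side, and we join these two ends horizontally. The result is a family of disjoint simple \textbf{curves}, determined by the shadow. Each curve is either closed, or is an \textbf{arc} whose two ends are jumps across bond $1$.

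On a segment at site $x$, define the \textbf{label}
\begin{equation}\label{eq-label}
\sigma_x=(-1)^{m_1+\dots+m_{x-1}}(\eta_x-\eta'_x)\in\{-1,1\}.
\end{equation}

\begin{lem}\label{lem-parity}
Fix a shadow whose jumps occur at distinct times.
\begin{enumerate}[(i)]
\item The label is constant on each curve. Every assignment of labels to the curves comes from exactly one pair with this shadow.
\item If an arc has label $-1$, then both of its ends are foreign. If it has label $+1$, then neither is.
\item The weight of the pair is proportional to $\exp(\sum_{\gamma,\gamma'}\kappa_{\gamma\gamma'}\sigma_\gamma\sigma_{\gamma'}+\sum_\gamma h_\gamma\sigma_\gamma)$, where the sums are over curves and $\kappa_{\gamma\gamma'},h_\gamma\ge0$ depend only on the shadow.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d_x=\eta_x-\eta_x'$. This vanishes off the segments and equals a constant $\pm1$ on each segment. The pair is determined by $m$ and $d$. The sum $m_1+\dots+m_{x-1}$ changes only at jumps across bond $x-1$, so $\sigma_x$ is constant on each segment too.

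A jump of the shadow across a bond $x\ge2$ is a jump of one of the two histories if and only if it leaves $d_x+d_{x+1}$ unchanged. If the two segments which meet there lie on the same side of the jump in time, this condition is $d_{x+1}=-d_x$, and $m_x=1$ next to that end of the segment at $x+1$. If they lie on opposite sides, the condition is $d_{x+1}=d_x$, and $m_x$ is even there. In both cases the condition is $\sigma_{x+1}=\sigma_x$.

A jump across bond $1$ imposes no condition. On a segment at site $2$, exactly one of $\eta_2,\eta_2'$ differs from $\eta_1$. That history is the one which exchanges a particle with site $1$ when the segment ends at such a jump. By~\eqref{eq-label}, it is $\eta$ exactly when $\sigma_2=1$. This proves (i) and (ii).

The jump factors in the weight depend only on the shadow. For $i\ge2$, the quantity $\mathbf 1\{\eta_i\ne\eta_{i+1}\}+\mathbf 1\{\eta'_i\ne\eta'_{i+1}\}$ is determined by $m$ unless $m_i=m_{i+1}=1$. In that case it equals $1-d_id_{i+1}=1+\sigma_i\sigma_{i+1}$. Finally, $\mathbf 1\{\eta_1\ne\eta_2\}$ is determined by $m$ unless $m_2=1$, in which case it equals $(1+\sigma_2)/2$. This proves (iii).
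\end{proof}

\subsection{Proofs of Proposition~\ref{prop-replica} and Theorem~\ref{thm-end}}

\begin{proof}[Proof of Proposition~\ref{prop-replica}]
Fix a shadow. For a set $A$ of arcs, let $w(A)$ be the total weight of the labelings whose negative arcs are exactly those in $A$. The labels of closed curves are summed over. Set $r(A)=w(A)/w(\emptyset)$.

If we fix some labels to be $+1$, then by Lemma~\ref{lem-parity} the others form a ferromagnetic Ising model with non-negative fields. Such a model has non-negative magnetizations and covariances, by the Griffiths inequalities. Hence for distinct arcs $\gamma,\gamma'$,
\begin{equation}\label{eq-r}
r(\{\gamma\})\le1\qquad\text{and}\qquad r(\{\gamma\})\,r(\{\gamma'\})\le r(\{\gamma,\gamma'\}).
\end{equation}

Let $\rho(s,t)=\frac14J_1(s)J_1(t)G(s,t)G'(s,t)$. Let $\rho_0$ be its infimum over $S\times S'$, which we may assume to be positive. Suppose one end of an arc $\gamma$ is a jump from site $1$ to site $2$ at a time $s\in S$, and the other is a jump from site $2$ to site $1$ at a time $t\in S'$. We then set $f(\gamma)=\rho_0/\rho(s,t)\le1$. For all other arcs we set $f(\gamma)=0$.

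Sample $\eta$ and $\eta'$ independently according to their weights, with no foreign exchanges. The shadow then has law $w(\emptyset)/(ZZ')$. Let
\[
X=\sum_\gamma f(\gamma)\,r(\{\gamma\}).
\]
By Lemma~\ref{lem-parity}, the pairs with exactly one negative arc are the pairs with exactly two foreign exchanges, and these exchanges are the ends of that arc. So Lemma~\ref{lem-sources} gives
\[
\EE[X]=\int_{S\times S'}\frac{\rho_0}{\rho(s,t)}\,J_1(s)J_1(t)\frac{Z(s;t)Z'(s;t)}{ZZ'}\,ds\,dt=\rho_0|S||S'|=:\nu .
\]
In the same way, a pair with two negative arcs has four foreign exchanges. Since the arcs are disjoint, they join these four times in the nested way. By~\eqref{eq-r} and Lemma~\ref{lem-sources},
\[
\EE[X^2]\le\EE[X]+\EE\sum_{\gamma\ne\gamma'}f(\gamma)f(\gamma')\,r(\{\gamma,\gamma'\})
\le\nu+\int_{\text{nested}}\rho_0^2\,ds\,dt\,ds'\,dt'=\nu+\frac{\nu^2}{2}.
\]
Since $\nu^2\le\EE[X^2]$, we get $\nu\le2$.
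\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-end}]
By the spectral theorem, $G$ and $G'$ are convex and symmetric about $\beta/2$. So they are non-increasing on $[0,\beta/2]$. Apply Proposition~\ref{prop-replica} with $S=(0,t/2)$ and $S'=(t/2,t)$.
\end{proof}

\section{Estimate for half-plane arms}\label{sec-arm}

We return to i.i.d.\ couplings and assume that $T$ is a time scale. For $0<u<v$, let $\psi_{u,v}$ be the random-cluster measure on $\mathcal A(u,v)\cap\{x\ge-N^u\}$ which is free on the line $\{x=-N^u\}$, with the rest of the boundary wired together. Define
\[
\pi^+(u,v)=\psi_{u,v}[\Lambda_u\lra\partial\Lambda_v].
\]
Define $\pi^-(u,v)$ in the same way for the mirror image of this region. Both are increasing functions of $J$, and they have the same law.

\begin{prop}\label{prop-arm}
For all $0<u<v$ and $\ep>0$,
\[
\liminf_{N\to\infty}\PP\Big[\pi^+(u,v)\le N^\ep\sqrt{\tau_u/\tau_v}\,\Big]\ge\frac12 .
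\]
\end{prop}

The idea is to switch off the first two couplings of a chain in turn, for periods of length roughly $\tau_u$. This creates wired windows for both measures in Proposition~\ref{prop-replica}. Two windows are then connected whenever each of them has an arm.

Fix $\delta\in(0,(v-u)/12)$ and write $u_i=u+i\delta$ and $v_i=v-i\delta$. In this section $C$ denotes a constant which depends only on the number $b$ in (S1). We call $J$ \textbf{typical} if
\begin{itemize}
\item $\mathcal A(u,u_1)$, $\mathcal A(v_1,v)$ and $\mathcal A(v_3,v_2)$ are dual-good, and
\item $\mathcal A(u_1,u_2)$, $\mathcal A(u_4,u_5)$ and $(N^{v_3},0)+\mathcal A(v_5,v_4)$ are primal-good.
\end{itemize}
Let $k$ be an odd integer closest to $-N^{u_3}$ and let $r=2\tau_{u_5}$. We consider loop measures $\mu$ with $\beta=10\tau_v$, whose first bond is $k$ and whose last bond is at least $2N^v$. The couplings on $\ell_k$ and $\ell_{k+1}$ may depend on time, and the others are given by $J$. A \textbf{window} is an interval $I\subset[-\tau_{v_6},\tau_{v_6}]$ of length $r$ during which the coupling on $\ell_k$ is $0$ and the coupling on $\ell_{k+1}$ is $J_{k+1}$.

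\begin{lem}\label{lem-windows}
If $J$ is typical, there is a number $\alpha=\alpha(J)$ with $\pi^+(u,v)\le N^{C\delta}\alpha+e^{-N^c}$ such that for every $\mu$ as above and any two windows $I,I'$,
\[
\mu\big[\{k\}\times I\lra\{k\}\times I'\big]\ge N^{-C\delta}\alpha^2 .
\]
\end{lem}

\begin{proof}
We first pass to free boundary conditions, then fix the endpoint of the arm, and finally glue two arms together.

\step{1}{Removing the wiring} Let $A$ be the event that a primal path crosses $\mathcal A(u_1,v_1)$ inside $\{x\ge-N^u\}$. Then $\pi^+(u,v)\le\psi_{u,v}[A]$. Let $F$ be the event that neither $\mathcal A(u,u_1)$ nor $\mathcal A(v_1,v)$ is crossed by a primal path in this half-plane. These two annuli are dual-good, so $\psi_{u,v}[F\mid A]\ge1/4$.

On $F$, the cluster of the wired boundary does not enter $\mathcal A(u_1,v_1)$. Given this cluster, the rest of the configuration has free boundary conditions. With $D=\Lambda_v\cap\{x\ge-N^u\}$, we obtain
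\[
\pi^+(u,v)\le4\,\psi_{u,v}[A\cap F]\le4\,\phi^0_D[A].
\]

\step{2}{Fixing the endpoint} A path which realizes $A$ either meets the segment $\{N^{v_3}\}\times[-\tau_{v_1},\tau_{v_1}]$, or stays in $\{|x|\le N^{v_3}\}$ and has vertical extent at least $\tau_{v_1}/2$. The second case has probability at most $e^{-N^c}$ by Lemma~\ref{lem-vertical}. The segment is covered by $N^{C\delta}$ translates of $\Lambda_{v_6}$. So it contains a point $y$ such that
\[
\alpha:=\phi^0_D[\Lambda_{u_1}\lra y+\Lambda_{v_6}]
\]
satisfies the required bound on $\pi^+(u,v)$.

\step{3}{Gluing} Let $I$ be a window with center $s$. Under $\phi^0_{(0,s)+\Lambda_{u_5}}$ with the original couplings, there is a primal circuit around $(0,s)+\Lambda_{u_4}$ with probability at least $1/2$. Such a circuit contains a horizontal crossing of $[k,0]\times I$. Hence there is a point $y_I\in\{0\}\times I$ such that the event
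\[
\{\{k\}\times I\lra y_I+\Lambda_{u_1}\text{ inside }[k,0]\times I\}
\]
has probability at least $N^{-C\delta}$. Under $\mu$ the segment $\{k\}\times I$ has no cuts, so it is wired. By comparison of boundary conditions on $(k,N^{u_5}]\times I$, the same lower bound holds under $\mu$.

We add the following increasing events:
\begin{itemize}
\item there is a primal circuit in $y_I+\mathcal A(u_1,u_2)$;
\item $y_I+\Lambda_{u_1}\lra y_I+y+\Lambda_{v_6}$ inside $y_I+D$;
\item there is a primal circuit in $y+\mathcal A(v_5,v_4)$.
\end{itemize}
They involve only lines on which the couplings are unchanged. So their $\mu$-probabilities are at least $1/2$, $\alpha$ and $1/2$. Note that $y_I+\Lambda_{v_6}\subset\Lambda_{v_5}$. When all four events occur, the first circuit joins the path from the window to the arm, and the arm meets every primal circuit in $y+\mathcal A(v_5,v_4)$. If the corresponding events for $I'$ also occur, the two windows are connected. The FKG inequality completes the proof.
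\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-arm}]
By Lemma~\ref{lem-good}, with probability tending to $1$ both $J$ and its shift $J^*$ are typical. Assume this, and let $n=\lfloor\tau_{v_6}/(2r)\rfloor$. By (S1), $n\ge N^{-C\delta}\tau_v/\tau_u$. For $-n\le i<n$ we set the couplings on $(\ell_k,\ell_{k+1})$ equal to
\[
(1,0)\ \text{ on } I_i^*=[2ir,(2i+1)r],\qquad(0,J_{k+1})\ \text{ on } I_i=[(2i+1)r,(2i+2)r].
\]
Let $\mu$ and $\mu'$ be the loop measures with these couplings, with first bond $k$ and $k+1$ respectively, and with last bond $\lceil 3N^v\rceil$. The intervals $I_i$ are windows for $\mu$. After a shift by one unit, the intervals $I_i^*$ are windows for $\mu'$, with $J^*$ in place of $J$.

Let $S$ be the union of the last unit intervals of the $I_i^*$ with $i<0$. Define $S'$ likewise with $i\ge0$. We apply Proposition~\ref{prop-replica}, with bond $k$ as the first bond. Its coupling equals $1$ on $S\cup S'$. Let $s\in S$ and $t\in S'$. By Lemma~\ref{lem-windows},
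\[
G'(s,t)\ge N^{-C\delta}\alpha(J^*)^2 .
\]
With $\mu$-probability at least $e^{-4}$, there are no marks on $\ell_k$ in the unit intervals containing $s$ and $t$. This event is increasing, and it connects $(k,s)$ and $(k,t)$ to the windows which follow them. So $G(s,t)\ge e^{-4}N^{-C\delta}\alpha(J)^2$.

Since $|S|=|S'|=n$, Proposition~\ref{prop-replica} gives $\alpha(J)\alpha(J^*)\le N^{C\delta}/n$. Writing $\pi^*$ for $\pi^+(u,v)$ evaluated at $J^*$, we conclude that
\[
\pi^+(u,v)\,\pi^*\le N^{C\delta}\,\tau_u/\tau_v
\]
with probability tending to $1$. Choose $\delta$ so that $C\delta\le2\ep$. Then at least one of the two factors is at most $N^\ep\sqrt{\tau_u/\tau_v}$. The two factors have the same law, so the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm-z} and~\ref{thm-tight}}\label{sec-proof}

In Section~\ref{sec-dimer} we show that a dimerized stretch is hard to cross. In Section~\ref{sec-propagate} we show that this property passes from one scale to the next. The number of opportunities to cross grows with the time available, but each one needs two arms, and by Proposition~\ref{prop-arm} these two effects cancel. We conclude in Section~\ref{sec-conclude}.

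\subsection{Dimerized stretches}\label{sec-dimer}

We need a version of Theorem~\ref{thm-dlm}(b) with wired boundary conditions.

\begin{lem}\label{lem-dimer}
Let $J_i=J^+$ for odd $i$ and $J_i=J^-$ for even $i$, where $0<J^-<J^+$. There is $c_0>0$ such that for all large $n$,
\[
\phi^1_{[-3n,3n]^2}\big[[-n,n]^2\lra\partial[-2n,2n]^2\big]\le e^{-c_0n}.
\]
\end{lem}

\begin{proof}
We first show that the probability tends to $0$, using the differential inequality of Grimmett and Piza~\cite{GP}. Fix $\theta_0>0$ with $e^{2\theta_0}<J^+/J^-$. For $\theta\in[0,\theta_0]$, let $\nu_\theta$ be the wired measure on $[-3n,3n]^2$ with couplings $J^+e^{-\theta}$ and $J^-e^{\theta}$.

Let $M$ be the number of even marks minus the number of odd marks. Let $Y$ be the least number of additions of even marks and deletions of odd marks needed to create the crossing. Then $M+Y$ is increasing, so the FKG inequality gives
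\[
\frac{d}{d\theta}\nu_\theta[Y=0]=\operatorname{Cov}_\theta(M,\mathbf 1_{Y=0})\ge-\operatorname{Cov}_\theta(Y,\mathbf 1_{Y=0})=\nu_\theta[Y]\,\nu_\theta[Y=0].
\]
Since $Y$ is decreasing, $\nu_0[Y=0]\le\exp(-\theta_0\,\nu_{\theta_0}[Y])$.

By Theorem~\ref{thm-dlm}(a) and monotonicity, a dual circuit surrounds $[-2n,2n]^2$ with $\nu_{\theta_0}$-probability at least $c$. Inside the outermost one, the law is dominated by the infinite-volume measure. By Theorem~\ref{thm-dlm}(b), with probability tending to $1$ that measure has no primal path of diameter $\log^2n$ in the box. (To pass from points to unit segments, use FKG to require that the segments have no cuts.) Each modification counted by $Y$ joins at most two clusters. So $\nu_{\theta_0}[Y]\ge cn/\log^2n$, and $\nu_0[Y=0]\to0$.

Now fix $n_0$ for which the probability in the statement is at most a small number $\zeta$. Tile the plane with squares of side $2n_0$. A crossing at scale $n$ visits a self-avoiding chain of $q\ge cn/n_0$ touching squares, and it crosses the annulus around each of them. A fixed fraction of these squares have disjoint threefold enlargements. The probability is therefore $O(n^2\,8^q\zeta^{cq})$, with $c$ independent of $\zeta$. This is exponentially small if $\zeta$ is small enough.
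\end{proof}

\subsection{Passing to the next scale}\label{sec-propagate}

Assume that $T$ is a time scale. Fix $\ep\in(0,1/8)$ and let $n$ be an even integer of order $\log N$. Set $x_0=4n$ and $x_j=N^j$ for $j\ge1$. For $j\ge0$ let
\[
r_j=\tau_{j+2\ep},\qquad R_j=[-x_j,x_j]\times[-r_j,r_j].
\]
A primal path is \textbf{$j$-long} if it lies in the strip $\{|x|\le x_j\}$ and either joins the two sides of the strip or has vertical extent at least $r_j/2$. Define
\[
p_j=\phi^1_{\Lambda_{j+3\ep}}[R_j\text{ contains a $j$-long path}],\qquad\pi_j^\pm=\pi^\pm(j+4\ep,j+1).
\]
The next lemma separates the case of one defect from the case of several, as is done for one-dimensional long-range models in~\cite{DGT}.

\begin{lem}\label{lem-recursion}
Let $j\ge0$ and suppose $\mathcal A(j+1,j+1+\ep)$ is dual-good. Then for large $N$,
\[
p_{j+1}\le5\,\frac{r_{j+1}}{r_j}\,\pi_j^-\pi_j^+\,p_j+\Big(5\,\frac{r_{j+1}}{r_j}\,p_j\Big)^2+e^{-N^c}.
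\]
\end{lem}

\begin{proof}
We work under $\phi^1_{\Lambda_{j+1+3\ep}}$. By Lemma~\ref{lem-vertical}, it is enough to bound the probability that a primal path $\gamma$ crosses $R_{j+1}$ from left to right.

\step{1}{Defects} Let $\mathcal S=r_j\ZZ\cap[-2r_{j+1},2r_{j+1}]$, so that $\#\mathcal S\le5r_{j+1}/r_j$. Call $s\in\mathcal S$ a \textbf{defect} if $(0,s)+R_j$ contains a $j$-long path. Given the configuration outside $(0,s)+\Lambda_{j+3\ep}$, this has probability at most $p_j$. So the probability that there are two defects more than $2\tau_{j+3\ep}$ apart is at most $(\#\mathcal S\,p_j)^2$.

If a $j$-long path visits a time within $r_j/2$ of $s\in\mathcal S$, then $s$ is a defect. Indeed, either the path stays in $(0,s)+R_j$, or it travels a vertical distance $r_j/2$ before leaving.

\step{2}{One group of defects forces two arms} Suppose that $\gamma$ exists and that no two defects are more than $2\tau_{j+3\ep}$ apart. Since $\gamma$ crosses the strip $\{|x|\le x_j\}$, there is a defect $s$ with $|s|\le r_{j+1}+r_j$. Let $\mathcal A=(0,s)+\mathcal A(j+4\ep,j+1)$. By Step 1, no $j$-long path meets $\mathcal A$, and every $j$-long subpath of $\gamma$ lies in the hole of $\mathcal A$.

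The strip meets $\mathcal A$ in two rectangles, and neither has a horizontal primal crossing. So both have vertical dual crossings, which we call \textbf{walls}. Let $F$ be the event that both walls exist. Let $A^\pm$ be the event that some primal path in $\mathcal A$ joins the two boundary components and meets $\{\pm x>x_j\}$.

Follow $\gamma$ from its last visit to the inner boundary of $\mathcal A$ until it next hits the outer boundary. This piece cannot meet $\{x\le-x_j\}$, since $\gamma$ would then have to cross the strip again and so return to the hole. It cannot stay in the strip, since it would then be $j$-long. Therefore $A^+$ occurs. By symmetry, so does $A^-$.

\step{3}{Decoupling the arms} Condition on the configuration outside $\mathcal A$, which determines whether $s$ is a defect. Any two walls split $\mathcal A$ into a left part and a right part. A path which realizes $A^-$ lies in the left part, and a path which realizes $A^+$ lies in the right part.

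Condition further on the leftmost walls and on everything to their left. This determines $A^-$. The right part has free boundary conditions along the walls and lies in $\{x\ge-N^{j+4\ep}\}$. Its law is therefore dominated by the translate of $\psi_{j+4\ep,j+1}$, and $A^+$ has conditional probability at most $\pi_j^+$. Conditioning on the rightmost walls instead shows that $F\cap A^-$ has probability at most $\pi_j^-$.

Hence the probability that $s$ is a defect and $F\cap A^-\cap A^+$ occurs is at most $p_j\pi_j^-\pi_j^+$. Summing over $s$ proves the lemma.
\end{proof}

\subsection{Conclusion}\label{sec-conclude}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Suppose that $T$ is a time scale. Since $J_0$ is not constant, there are $0<J^-<J^+$ with $\PP[J_0\le J^-]>0$ and $\PP[J_0\ge J^+]>0$.

\step{1}{Choice of parameters} Let $\mathcal D$ be the event that for all $|i|\le8n$ we have $J_i\ge J^+$ if $i$ is odd and $J_i\le J^-$ if $i$ is even. A $0$-long path in $R_0$ crosses one of $O(r_0)$ translates of the annulus in Lemma~\ref{lem-dimer}, with centers in $R_0$. By (S1) we have $r_0\le N^{b/4}$. So on $\mathcal D$, monotonicity in $J$ gives $p_0\le N^be^{-c_0n}$.

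Take $n=2\lceil A\log N\rceil$, with $A$ so large that $p_0\le N^{-2b-2}$ on $\mathcal D$. There is an integer $m\ge1$, independent of $N$ and $\ep$, such that
\begin{equation}\label{eq-pattern}
\PP[\mathcal D]\ge N^{-m+1}
\end{equation}
for large $N$. Now fix $\ep\in(0,1/8)$ with $(4b+3)m\ep\le1$.

\step{2}{A stretch which remains a barrier} Let $\mathcal G$ be the event that for each $0\le j<m$,
\[
\pi_j^+\le N^\ep\sqrt{\tau_{j+4\ep}/\tau_{j+1}},\qquad\pi_j^-\le N^\ep\sqrt{\tau_{j+4\ep}/\tau_{j+1}},\qquad\mathcal A(j+1,j+1+\ep)\text{ is dual-good}.
\]
By Proposition~\ref{prop-arm} and Lemma~\ref{lem-good}, each of these $3m$ events has probability at least $1/3$ for large $N$. They are all decreasing in $J$, and so is $\mathcal D$. The couplings are independent, so Harris' inequality gives
\begin{equation}\label{eq-harris}
\PP[\mathcal G\mid\mathcal D]\ge c_1:=3^{-3m}.
\end{equation}

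By (S1), the ratio $r_{j+1}/r_j$ is at most $N^b$ and at most $N^{4b\ep}\tau_{j+1}/\tau_{j+4\ep}$. So on $\mathcal G$, Lemma~\ref{lem-recursion} gives
\[
p_{j+1}\le5N^{(4b+2)\ep}p_j+25N^{2b}p_j^2+e^{-N^c},\qquad0\le j<m .
\]
On $\mathcal D\cap\mathcal G$, induction yields $p_j\le N^{-2b-2+(4b+3)j\ep}$ for all $j\le m$. In particular $p_m\le1/N$.

\step{3}{Finding such a stretch} For $k\in20n\ZZ\cap[0,N^m]$, let $\mathcal D_k$ and $\mathcal G_k$ be the translates of $\mathcal D$ and $\mathcal G$ by $k$. Let $V$ be the number of $k$ for which $\mathcal D_k$ occurs, and let $V'\le V$ be the number for which $\mathcal D_k\cap\mathcal G_k$ occurs. The variable $V$ is binomial, and its mean tends to infinity by~\eqref{eq-pattern}. So $\EE[V^2]\le2\EE[V]^2$ for large $N$. By~\eqref{eq-harris} and the Cauchy--Schwarz inequality,
\[
\PP[V'>0]\ge\frac{\EE[V']^2}{\EE[V^2]}\ge\frac{c_1^2}{2}.
\]

On $\{V'>0\}$ there is $k\in[0,N^m]$ such that $(k,0)+R_m$ has a horizontal primal crossing with $\phi^J$-probability at most $1/N$. But if a loop in $\Lambda_{m+\ep}$ surrounds $\Lambda_{m+\ep/2}$, then the primal circuit next to it contains such a crossing. So with $\PP$-probability at least $(1-1/N)c_1^2/2$ there is no such loop. This contradicts (S2).
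\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-z}]
If the chain has dynamical exponent $z$, then $T(L)=L^z$ is a time scale. Apply Proposition~\ref{prop-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tight}]
Suppose first that $J_0$ is constant and let $T(L)=L$. The set $KB_L\setminus B_L$ contains of order $\log K$ disjoint annuli as in Theorem~\ref{thm-dlm}(a). So with probability tending to $1$ as $K\to\infty$, uniformly in large $L$, it contains both a primal and a dual circuit. There is a loop between these two circuits, which proves~\eqref{eq-tight}.

Conversely, assume~\eqref{eq-tight}. By Proposition~\ref{prop-main}, it is enough to show that $T$ is a time scale. Condition (S2) follows from (S1) and~\eqref{eq-tight}, so we only need to check (S1).

Choose $K$ so that $\PP[K_L<K]>1/2$ for all large $L$. Cover the segments $[-2KL,2KL]\times\{0\}$ and $\{0\}\times[-2KT(L),2KT(L)]$ by translates of $B_L$, whose number depends only on $K$. By~\eqref{eq-tight} there is $K'>2$ such that for all large $L$, with probability more than $1/2$, each of these translates is surrounded by a loop inside the corresponding translate of $K'B_L$.

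Let $L$ and $L'$ be large, and suppose that $L'\le2L$ or $T(L')\le2T(L)$. With positive probability the preceding event occurs and some loop $\gamma\subset KB_{L'}$ surrounds $B_{L'}$. This loop meets one of the two segments. Since loops do not cross, $\gamma$ lies in a translate of $K'B_L$. Hence $L'\le K'L$ and $T(L')\le K'T(L)$.

We have shown that for large $L$,
\[
T(L')\le K'T(L)\ \text{ if }L\le L'\le2L,\qquad T(L')>2T(L)\ \text{ if }L'>K'L .
\]
Iterating these two bounds gives (S1).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ADW} M.~Aizenman, H.~Duminil-Copin, and S.~Warzel. Dimerization and N\'eel order in different quantum spin chains through a shared loop representation. \emph{Ann. Henri Poincar\'e} 21:2737--2774, 2020.
\bibitem{AN} M.~Aizenman and B.~Nachtergaele. Geometric aspects of quantum spin states. \emph{Comm. Math. Phys.} 164:17--63, 1994.
\bibitem{AKPR} E.~Altman, Y.~Kafri, A.~Polkovnikov, and G.~Refael. Phase transition in a system of one-dimensional bosons with strong disorder. \emph{Phys. Rev. Lett.} 93:150402, 2004.
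\bibitem{ADHLM} E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers, and I.~Manolescu. Conformal invariance of the planar four-state Potts model and its random-cluster representation. arXiv:2610.08507.
\bibitem{BGP} J.~Borga, E.~Gwynne, and M.~Park. On the geometry of uniform meandric systems. arXiv:2212.00534.
\bibitem{CCFS} J.~T.~Chayes, L.~Chayes, D.~S.~Fisher, and T.~Spencer. Finite-size scaling and correlation lengths for disordered systems. \emph{Phys. Rev. Lett.} 57:2999, 1986.
\bibitem{CDH} H.-B.~Chen, H.~Duminil-Copin, T.~He, F.~Jacopin, D.~Krachun, I.~Manolescu, and J.~Xia. Critical exponents for planar random-cluster model with cluster-weight $q=4$. arXiv:2605.30030.
\bibitem{DF} C.~A.~Doty and D.~S.~Fisher. Effects of quenched disorder on spin-$1/2$ quantum XXZ chains. \emph{Phys. Rev. B} 45:2167, 1992.
\bibitem{DGT} H.~Duminil-Copin, C.~Garban, and V.~Tassion. Long-range models in 1D revisited. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.
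\bibitem{DLM} H.~Duminil-Copin, J.-H.~Li, and I.~Manolescu. Universality for the random-cluster model on isoradial graphs. \emph{Electron. J. Probab.} 23, 2018. arXiv:1711.02338.
\bibitem{Fisher} D.~S.~Fisher. Random antiferromagnetic quantum spin chains. \emph{Phys. Rev. B} 50:3799, 1994.
\bibitem{Grimmett} G.~Grimmett. \emph{Probability on Graphs}, Chapters 8 and 9. Cambridge University Press, 2010.
\bibitem{GP} G.~Grimmett and M.~Piza. Decay of correlations in random-cluster models. \emph{Comm. Math. Phys.} 189:465--480, 1997.
\bibitem{HSW} K.~Hamacher, J.~Stolze, and W.~Wenzel. Disorder induced quantum phase transition in random-exchange spin-$1/2$ chains. \emph{Phys. Rev. Lett.} 89:127202, 2002.
\bibitem{KF} C.~L.~Kane and M.~P.~A.~Fisher. Transmission through barriers and resonant tunneling in an interacting one-dimensional electron gas. \emph{Phys. Rev. B} 46:15233, 1992.
\bibitem{KV} M.~Kotowski and B.~Vir\'ag. Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups. \emph{Comm. Math. Phys.} 352:905--933, 2017.
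\bibitem{LRSH} N.~Laflorencie, H.~Rieger, A.~W.~Sandvik, and P.~Henelius. Crossover effects in the random-exchange spin-$1/2$ antiferromagnetic chain. \emph{Phys. Rev. B} 70:054430, 2004.
\bibitem{Lis} M.~Lis. On boundary correlations in planar Ashkin--Teller models. arXiv:2009.12131.
\bibitem{MDH} S.-K.~Ma, C.~Dasgupta, and C.-K.~Hu. Random antiferromagnetic chain. \emph{Phys. Rev. Lett.} 43:1434, 1979.
\bibitem{Sheffield} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304, 2005.
\end{thebibliography}

\end{document}
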